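\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\Prob}{\mathsf P}
\newcommand{\E}{\mathsf E}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\HC}{\mathcal I}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\im}{Im}
\newcommand{\smin}{s_{\min}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title[The sharp Wegner estimate for deformed GUE]{The sharp Wegner
estimate for the\\deformed Gaussian unitary ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

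\begin{document}
\begin{abstract}
Let $X$ be an $n\times n$ GUE matrix. For every $n$, we find all
Hermitian matrices $A$ that maximize the density of states of $A+X$
at a given point. They are multiples of the identity. This proves the
unitary case of a conjecture of Killip and Vi\c{s}an on the most stably
singular matrix, and gives the optimal constant in the Wegner estimate.
More generally, widening the gaps in the spectrum of $A$ increases the
mean spectral distribution of $A+X$, and the law of each eigenvalue,
in the dispersive order. We also show that, for every
$\varepsilon>0$, only multiples of the identity maximize
$\Prob\{\smin(A+X)\le\varepsilon\}$.
\end{abstract}
\maketitle

\section{Introduction}
Bounds on the probability that a noisy matrix is nearly singular are
basic tools in the theory of random operators \cite{Wegner,PSSS} and in
smoothed analysis \cite{SST}. They are needed uniformly in the
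unperturbed matrix, so the optimal bound is determined by a worst case.
For Gaussian noise with independent entries, the worst case is the zero
matrix. This follows from a coupling of singular values due to
\'Sniady \cite{Sniady}, which Banks, Kulkarni, Mukherjee, and Srivastava
\cite{BKMS} carried over to real matrices.

The Hermitian problem behaves differently. Let $X$ be an $n\times n$
matrix from the Gaussian unitary ensemble (GUE), with density
proportional to $\exp(-\frac12\tr X^2)$, and let $A$ be a deterministic
Hermitian matrix. We list eigenvalues in increasing order. The density
of states $R_A$ is the continuous function defined by
\[
\E\sum_{i=1}^n\varphi(\lambda_i(A+X))=\int_\R\varphi(x)R_A(x)\,dx
\]
for bounded measurable $\varphi$. Wegner's argument \cite{Wegner}
uses only the diagonal of $X$ and gives $R_A\le n/\sqrt{2\pi}$.
The correct order, $R_A\le C\sqrt n$, was obtained by Pchelin
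\cite{Pchelin} and by Aizenman, Peled, Schenker, Shamis, and Sodin
\cite{APSSS}, who also treated real symmetric matrices. As explained in
\cite{APSSS}, the work of Shcherbina \cite{Shcherbina} yields the
asymptotic constant $1/\pi$ under the restriction $\norm A=O(\sqrt n)$.

Killip and Vi\c{s}an \cite{KV} asked for the optimal constant in each
dimension. Since
\[
R_A(0)=\lim_{\varepsilon\downarrow0}
\frac1{2\varepsilon}\Prob\{\smin(A+X)\le\varepsilon\},
\]
where $\smin$ is the least singular value, they called a maximizer of
$R_A(0)$ the most stably singular matrix. They solved this problem
among multiples of the identity. Let $x_n$ be the smallest nonnegative
zero of the $n$th Hermite polynomial for the weight $e^{-x^2/2}$.
By \cite[Theorem~3.4 and its proof]{KV},
\begin{equation}\label{eq:KV}
R_0(x)\le M_n:=R_0(x_n),\qquad\text{with equality exactly when }x=\pm x_n.
\end{equation}
In particular, the zero matrix is not the worst case when $n$ is even.
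One has $M_{2k+1}=(2k+1)!/(\sqrt{2\pi}\,4^kk!^2)$ and
$M_n\sim\sqrt n/\pi$. The case of general $A$ was left open in
\cite{KV}. There it is conjectured that all maximizers are scalar, for
GUE and more generally for Dyson Brownian motion with parameter $\beta$
\cite[Conjecture~3.5]{KV}.

We prove this conjecture for GUE, that is, for $\beta=2$. We do not
treat other values of $\beta$.

\begin{theorem}\label{thm:main}
For every Hermitian $n\times n$ matrix $A$ and every $x\in\R$,
\[
R_A(x)\le M_n.
\]
Equality holds if and only if $A=(x\pm x_n)I$.
\end{theorem}

This also gives the optimal form, for unitary symmetry, of the Wegner
estimate for deformed block-Gaussian matrices in \cite{PSSS}.

\begin{corollary}\label{cor:block}
Let $X_1,\ldots,X_k$ be independent GUE matrices of sizes
$n_1,\ldots,n_k$, and let $H=H_0+X_1\oplus\cdots\oplus X_k$ with $H_0$
deterministic and Hermitian. The expected number of eigenvalues of $H$
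in a Borel set $E$ is at most $(M_{n_1}+\cdots+M_{n_k})|E|$.
The constant cannot be lowered.
\end{corollary}

We derive Theorem~\ref{thm:main} from a monotonicity property that holds
throughout the spectrum. Write $A\lhd B$ if
\[
\lambda_{i+1}(A)-\lambda_i(A)\le\lambda_{i+1}(B)-\lambda_i(B),
\qquad1\le i<n,
\]
and at least one of these inequalities is strict. Thus $0\lhd B$ for
every nonscalar $B$. For $1\le i\le n$, let $F_{A,i}$ be the
distribution function of $\lambda_i(A+X)$. Put
$F_{A,0}=\frac1n\sum_{i=1}^nF_{A,i}$, so that $R_A=nF_{A,0}'$.
All these functions are smooth and have positive derivative.

\begin{theorem}\label{thm:dispersive}
Let $A\lhd B$ and $0\le i\le n$. Then
\begin{equation}\label{eq:dispersive}
F_{B,i}'\bigl(F_{B,i}^{-1}(\theta)\bigr)
<F_{A,i}'\bigl(F_{A,i}^{-1}(\theta)\bigr),\qquad0<\theta<1.
\end{equation}
Hence any two distinct quantiles of $F_{B,i}$ are farther apart than the
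corresponding quantiles of $F_{A,i}$. In particular,
\[
\Var\lambda_i(B+X)>\Var\lambda_i(A+X),\qquad1\le i\le n.
\]
\end{theorem}

The comparison of quantiles says that $F_{B,i}$ exceeds $F_{A,i}$ in the
dispersive order \cite[Section~3.B]{SS}. Taking $A=0$, we see that every
lower bound on the variance of a GUE eigenvalue, and every bound on the
supremum of its density, remains valid under an arbitrary deformation.

Theorem~\ref{thm:main} identifies the worst case in the limit
$\varepsilon\downarrow0$. Scalar matrices are in fact the worst case at
every scale.

\begin{theorem}\label{thm:interval}
If $A\lhd B$ and $\varepsilon>0$, then
\[
\max_{t\in\R}\Prob\{\smin(B+X-tI)\le\varepsilon\}
<\max_{t\in\R}\Prob\{\smin(A+X-tI)\le\varepsilon\}.
\]
Consequently, the maximum of $\Prob\{\smin(A+X)\le\varepsilon\}$ over
all Hermitian $A$ is attained, and only at multiples of the identity.
\end{theorem}

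Our proofs depend on a determinantal formula that is special to
$\beta=2$. We expect that the comparison of mean spectral distributions
does not. The following statement would reduce the conjecture of Killip
and Vi\c{s}an to scalar initial data for all $\beta>0$.

\begin{conjecture}\label{conj:beta}
For every $\beta>0$, inequality \eqref{eq:dispersive} with $i=0$ holds
when the spectra of $A+X$ and $B+X$ are replaced by the positions at
time one of $\beta$-Dyson Brownian motions started from the spectra of
$A$ and $B$.
\end{conjecture}

\subsection*{Outline of the proof}
We take $A$ and $B$ diagonal and follow the spectrum of $A+sV+X$, where
$V=B-A$ and $0\le s\le1$. An eigenvalue with unit eigenvector $u$ moves
with velocity $u^*Vu$. Hence its density $\rho$ satisfies
\[
\partial_s\rho+\partial_x(\rho m)=0,
\]
where $m(s,x)$ is the mean velocity of the eigenvalue given that it
equals $x$. The quantiles move with velocity $m$, and along them
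$\log\rho$ has derivative $-\partial_xm$. It is therefore enough to
prove that $m$ increases in $x$. Kim and Milman \cite{KM} used a
velocity field in a similar way to extend Caffarelli's contraction
theorem.

We condition in two stages. First we fix the entire spectrum. The mean
velocity of the eigenvalue at $x$ then becomes a function $\psi(y)$ of
the relative positions $y_j=\lambda_j-x$ of the other eigenvalues.
The main step is Proposition~\ref{prop:velocity}, which states that
$\psi$ is nonincreasing in $y$. To prove it, we describe $u$ by the
eigenvalues $\mu$ of the compression of $A+sV$ to $u^\perp$. In these
coordinates $u^*Vu$ is decreasing, while total positivity and the FKG
inequality show that raising $y$ raises $\mu$ stochastically.

Next we average over $y$. Its conditional density is log-supermodular,
and depends on $x$ only through the factor $\exp(-x\sum_jy_j)$ and the
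normalization. A second application of the FKG inequality gives
\[
\partial_xm=-\Cov\Bigl(\psi(y),\sum_jy_j\Bigr)>0.
\]

For Theorem~\ref{thm:interval}, we compare the mean velocities at the two
ends of an interval that contains no other eigenvalue. This requires
control of the number of eigenvalues on each side of the interval,
which we obtain from the cyclic symmetry of total positivity.

The correlation inequalities are collected in Section~2. Section~3
studies the velocity and contains the proofs of
Theorems~\ref{thm:main} and~\ref{thm:dispersive} and of
Corollary~\ref{cor:block}. Theorem~\ref{thm:interval} is proved in
Section~4. We assume $n\ge2$, since the theorems are trivial for $n=1$.
Throughout,
\[
\W_d=\{y\in\R^d:y_1<\cdots<y_d\},\qquad
\Delta(y)=\prod_{i<j}(y_j-y_i),\qquad S(y)=\sum_jy_j,
\]
and $\one=(1,\ldots,1)$. Vectors are compared coordinatewise.

\section{Total positivity and correlation inequalities}

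Besides the usual order on $\R$, we use its rotations. For $t\in\R$,
let $\prec_t$ be the total order in which $[t,\infty)$ comes before
$(-\infty,t)$, and each of these two sets is ordered as usual.
Any of these orders defines coordinatewise operations $\wedge$ and
$\vee$ on $\R^d$. The usual order is meant unless another is specified.
A function $q\ge0$ on a sublattice of $\R^d$ is
\emph{log-supermodular} if
\[
q(z)q(\tilde z)\le q(z\wedge\tilde z)\,q(z\vee\tilde z).
\]
We extend such functions by zero. This property is preserved by
products, by restriction to sublattices, and by multiplication by
nonnegative functions of a single coordinate.

Parts (a) and (b) of the next lemma are the Holley and FKG inequalities.
Their use for eigenvalues goes back at least to Dykstra and Hewett
\cite{DH}.

\begin{lemma}\label{lem:fkg}
Let $q,\tilde q$ be probability densities on $\R^d$, and let $\varphi$
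be bounded. In \textup{(a)}, the order may be the usual one or any
$\prec_t$.
\begin{enumerate}
\item[(a)] Suppose that
$q(z)\tilde q(\tilde z)\le q(z\wedge\tilde z)\tilde q(z\vee\tilde z)$
for all $z,\tilde z$. If $\varphi$ is nondecreasing on
$\{q+\tilde q>0\}$, then $\int\varphi q\le\int\varphi\tilde q$.
\item[(b)] If $q$ is log-supermodular, $\chi$ is integrable under $q$,
and $\varphi,\chi$ are nondecreasing on $\{q>0\}$, then
$\Cov_q(\varphi,\chi)\ge0$.
\item[(c)] Let $q$ be log-supermodular with finite first moments,
positive almost everywhere on an open set $\Omega$, and zero outside
$\Omega$. If $\varphi$ is continuous, nondecreasing, and nonconstant on
$\Omega$, then $\Cov_q(\varphi,S)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The four functions theorem \cite[Theorem~2.1]{KR} concerns nonnegative
functions on a finite product of totally ordered $\sigma$-finite
measure spaces. It states that if
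$f_1(z)f_2(\tilde z)\le f_3(z\vee\tilde z)f_4(z\wedge\tilde z)$
for all $z,\tilde z$, then $\int f_1\int f_2\le\int f_3\int f_4$.
For (a), add a constant so that $\varphi\ge0$, and take
$(f_1,f_2,f_3,f_4)=(\varphi q,\tilde q,\varphi\tilde q,q)$.
For (b), truncate $\chi$ and add a constant to make it bounded and
positive. Then apply (a) with $\tilde q$ proportional to $\chi q$.

For (c), the set $\{z\in\Omega:\varphi(z)>\int\varphi q\}$ is open and
nonempty. Let $h\ge0$ be a nonzero smooth function with compact support
in this set, so that $\Cov_q(\varphi,h)>0$. For small $\delta>0$ the
function $S-\delta h$ is nondecreasing on $\R^d$. By (b),
$\Cov_q(\varphi,S)\ge\delta\Cov_q(\varphi,h)>0$.
\end{proof}

For $a,y\in\R^d$, let
\[
\HC(a,y)=\int_{U(d)}
\exp\tr\bigl(\diag(a)\,U\diag(y)\,U^*\bigr)\,dU,
\]
where $dU$ is the Haar probability measure. This function is smooth and
positive. It is invariant under permutations of the coordinates of
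either argument, and
\begin{equation}\label{eq:shift}
\HC(a,y)=\HC(y,a),\qquad\HC(a,y+c\one)=e^{cS(a)}\HC(a,y).
\end{equation}
The Harish-Chandra--Itzykson--Zuber formula \cite{HC,IZ} reads
\begin{equation}\label{eq:hciz}
\Delta(a)\Delta(y)\,\HC(a,y)=D(a,y)\prod_{j=1}^{d-1}j!,
\qquad D(a,y)=\det\bigl(e^{a_iy_j}\bigr)_{i,j=1}^d.
\end{equation}
In particular, $D>0$ on $\W_d\times\W_d$ for every $d$.

The following lemma rests on standard inequalities between minors of a
totally positive matrix; see \cite{KR,Skandera}. We include a proof of
the form that we need.

\begin{lemma}\label{lem:tp}
\leavevmode
\begin{enumerate}
\item[(a)] If $a\le\tilde a$ and $y\le\tilde y$ all belong to
$\overline{\W_d}$, then
\[
\HC(\tilde a,y)\,\HC(a,\tilde y)\le\HC(a,y)\,\HC(\tilde a,\tilde y).
\]
\item[(b)] Let $a\in\R^d$ and $c\in\R^k$, where $0\le k<d$. Equip $\R$
with the usual order or with some $\prec_t$. Then the functions
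\[
y\mapsto|\Delta(y)|\,\HC(a,(y,c)),\qquad
y\mapsto\Delta(y)^2\,\HC(a,(y,c))
\]
are log-supermodular on the lattice of strictly increasing
$(d-k)$-tuples.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that $D$ is log-supermodular on $\W_d\times\W_d$.
It suffices to let all coordinates range over a finite set. The pairs
$(a,y)$ then form a finite distributive lattice, in which an element is
covered by moving one coordinate to its successor in the finite set.
For a positive function on such a lattice, it is enough to check the
inequality for two elements that both cover their meet. The general
case follows by multiplying these inequalities over a grid.

Suppose that the two moves are $\xi\to\xi'$ and $\eta\to\eta'$, both in
$y$, with $\xi<\eta$. Then $\xi<\xi'<\eta<\eta'$. Denote by
$[\xi\eta]$ the value of $D$ when the second argument consists of
$\xi,\eta$ and the $d-2$ unchanged coordinates, in increasing order.
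The three-term Pl\"ucker relation gives
\begin{equation}\label{eq:plucker}
[\xi\eta][\xi'\eta']-[\xi\eta'][\xi'\eta]=[\xi\xi'][\eta\eta']>0.
\end{equation}
Two moves in $a$ are treated in the same way. If $\xi\to\xi'$ is a move
in $a$ and $\eta\to\eta'$ is a move in $y$, then, in the analogous
notation, the Desnanot--Jacobi identity gives
\[
[\xi|\eta][\xi'|\eta']-[\xi|\eta'][\xi'|\eta]
=[\xi\xi'|\eta\eta'][\varnothing|\varnothing]>0.
\]
The minors on the right have sizes $d+1$ and $d-1$, and an empty
determinant equals one. This proves the claim about $D$. Applying it to
$(\tilde a,y)$ and $(a,\tilde y)$, and using \eqref{eq:hciz} and
continuity, we obtain (a).

For (b), we may assume by symmetry and continuity that $a\in\W_d$.
Let $k=0$ first. For the usual order, the statement about the first
function has just been proved. For $\prec_t$, multiply the column
$(e^{a_i\xi})_{i\le d}$ by $(-1)^{d-1}$ whenever $\xi<t$. If $\ell$ of
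$d$ given points are less than $t$, listing them in the order $\prec_t$
changes the determinant by the sign
$(-1)^{\ell(d-\ell)}=(-1)^{\ell(d-1)}$. The maximal minors of the
modified columns, taken in the order $\prec_t$, are therefore equal to
$|D(a,y)|$. Thus \eqref{eq:plucker} applies to them as well.

Now let $k\ge1$, and fix two tuples $y,\tilde y$. By continuity, we may
assume that the coordinates of $c$ are distinct and differ from those of
$y$ and $\tilde y$. Identify an increasing tuple with its counting
function, whose value at $\xi$ is the number of coordinates that do not
exceed $\xi$ in the given order. Then $\wedge$ and $\vee$ become the
pointwise maximum and minimum, so they commute with insertion of the
points of $c$. Moreover, $|\Delta(y,c)|/|\Delta(y)|$ is a product of
functions of single coordinates of $y$. Hence the inequality for $k=0$
implies the inequality for $k$.

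Finally, the case $a=0$ shows that $|\Delta|$ is log-supermodular.
This gives the statement about the second function.
\end{proof}

\section{The eigenvalue velocity and the dispersive order}

Let $A\lhd B$. By unitary invariance, we may assume that both matrices
are diagonal with nondecreasing entries. Set
\[
V=B-A,\qquad A_s=A+sV=\diag(a(s)),\qquad s\in\R.
\]
The diagonal of $V$ is nondecreasing and nonconstant. For $s>0$, two
entries of $a(s)$ can agree only if the corresponding entries of $V$
agree. Thus $V$ is a nondecreasing, nonconstant function of $A_s$.

Write $A_s+X=U\diag(\lambda)U^*$, where $\lambda\in\W_n$ and the phases
of the columns of $U$ are chosen uniformly. By Weyl's integration
formula, $\lambda$ has density
\begin{equation}\label{eq:density}
p_s(\lambda)=c_n\,e^{-(\norm{a(s)}^2+\norm\lambda^2)/2}
\Delta(\lambda)^2\,\HC(a(s),\lambda)
\end{equation}
on $\W_n$. We regard $p_s$ as a symmetric function on $\R^n$.
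By the same formula, the conditional expectation of $(U^*VU)_{ii}$ given
$\lambda$ is
\[
\Psi_{s,i}(\lambda)=\frac1{\HC(a(s),\lambda)}
\int_{U(n)}(U^*VU)_{ii}\,e^{\tr(A_sU\diag(\lambda)U^*)}\,dU.
\]
This expression defines a bounded smooth vector field on $\R^n$. It is
equivariant under permutations and invariant under translations along
$\one$. Hence there is a bounded, smooth, symmetric function $\psi_s$ on
$\R^{n-1}$ such that
\[
\Psi_{s,i}(\lambda)=\psi_s\bigl((\lambda_j-\lambda_i)_{j\ne i}\bigr).
\]

\begin{lemma}\label{lem:transport}
On $\R^n$ we have
\begin{equation}\label{eq:transport}
\partial_sp_s+\sum_{i=1}^n\partial_{\lambda_i}(p_s\Psi_{s,i})=0.
\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi$ be smooth with compact support in $\W_n$. A simple
eigenvalue $\lambda_i$ of $A_s+X$ satisfies
$\partial_s\lambda_i=(U^*VU)_{ii}$. Therefore
\[
\frac d{ds}\int\varphi\,p_s
=\E\sum_{i=1}^n\partial_i\varphi(\lambda)\,(U^*VU)_{ii}
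=\sum_{i=1}^n\int\partial_i\varphi\;\Psi_{s,i}\,p_s.
\]
Integration by parts gives \eqref{eq:transport} on $\W_n$. It extends to
$\R^n$ by symmetry and continuity.
\end{proof}

The functions $p_s$ and $p_s\Psi_{s,i}$, together with all their
derivatives, have Gaussian decay in $\lambda$, locally uniformly in $s$.
This justifies the differentiations under the integral sign and the uses
of the divergence theorem below.

\begin{proposition}\label{prop:velocity}
For $s>0$, the function $\psi_s$ is nonincreasing on $\W_{n-1}$, and
$\sum_j\partial_j\psi_s<0$ there. In particular, $\psi_s$ is not
constant on any nonempty open subset of $\W_{n-1}$.
\end{proposition}

\begin{proof}
We have $\psi_s(y)=\Psi_{s,n}(y,0)$. Under Haar measure, the last column
$u$ of $U$ is uniform on the complex unit sphere. Given $u$, the other
columns form a uniform orthonormal basis of $u^\perp$. Let
$a'\in\overline{\W_{n-1}}$ be the spectrum of the compression of $A_s$
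to $u^\perp$. Integrating out these columns gives
\begin{equation}\label{eq:psi}
\psi_s(y)=\frac{\E_u\bigl[u^*Vu\;\HC(a',y)\bigr]}{\E_u\,\HC(a',y)}.
\end{equation}

We now pass from $u$ to $a'$, by a classical change of variables
\cite{Anderson,Baryshnikov}. Let $\alpha_1<\cdots<\alpha_r$ be the
distinct eigenvalues of $A_s$, with multiplicities $n_1,\ldots,n_r$.
Let $v_1\le\cdots\le v_r$ be the values of $V$ on the corresponding
eigenspaces. Then $r\ge2$ and $v_1<v_r$. The squared norms
$w_1,\ldots,w_r$ of the projections of $u$ on these spaces have density
proportional to $\prod_lw_l^{n_l-1}$ on the simplex.
The characteristic polynomial of the compression is
\[
\det(zI-A_s)\sum_{l=1}^r\frac{w_l}{z-\alpha_l}.
\]
Thus $a'$ consists of $n_l-1$ copies of each $\alpha_l$, together with
the zeros $\mu_j\in(\alpha_j,\alpha_{j+1})$, $1\le j<r$, of the last
sum. In particular, $a'$ is a nondecreasing function of $\mu$, and
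$S(a')-S(\mu)$ is constant. By partial fractions,
\begin{equation}\label{eq:weights}
w_l=\frac{\prod_{j=1}^{r-1}(\alpha_l-\mu_j)}
{\prod_{k\ne l}(\alpha_l-\alpha_k)}.
\end{equation}
This formula maps the box $Q=\prod_j(\alpha_j,\alpha_{j+1})$
bijectively onto the open simplex. The vector $w$ is an affine function
of the coefficients of $\prod_j(z-\mu_j)$, so the Jacobian is a constant
multiple of $\Delta(\mu)$. Hence \eqref{eq:psi} becomes
$\psi_s(y)=\int_Qfq_y$, where $f(\mu)=\sum_lv_lw_l$ and $q_y$ is the
probability density on $Q$ proportional to
\[
\Delta(\mu)\,\HC(a',y)\prod_{j,l}|\mu_j-\alpha_l|^{n_l-1}.
\]
By \eqref{eq:shift} and Lemma~\ref{lem:tp}(b), with $c$ the vector of
fixed coordinates of $a'$, the density $q_y$ is log-supermodular.

Differentiate \eqref{eq:weights} and use
$\sum_lw_l/(\mu_j-\alpha_l)=0$. This gives
\[
\partial_{\mu_j}f=\sum_{l=1}^r\frac{(v_l-v_j)\,w_l}{\mu_j-\alpha_l}<0.
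\]
Indeed, the denominator is positive for $l\le j$ and negative for $l>j$,
so no term is positive. Some term is nonzero because $v_1<v_r$.

Let $y\le\tilde y$. By Lemma~\ref{lem:tp}(a), the ratio
$q_{\tilde y}/q_y$ is nondecreasing in $\mu$. Lemma~\ref{lem:fkg}(b),
applied to $-f$, now yields
\[
\psi_s(\tilde y)-\psi_s(y)=\Cov_{q_y}(f,q_{\tilde y}/q_y)\le0.
\]
Finally, \eqref{eq:shift} shows that $q_{y+c\one}$ is proportional to
$e^{cS(\mu)}q_y$. By Lemma~\ref{lem:fkg}(c),
\[
\frac d{dc}\psi_s(y+c\one)\Big|_{c=0}=\Cov_{q_y}(f,S)<0.\qedhere
\]
\end{proof}

We next average $\psi_s$ over the positions of the other eigenvalues.
By \eqref{eq:shift} and \eqref{eq:density},
\begin{equation}\label{eq:tilt}
p_s(x,x\one+y)=e^{x\tr A_s-nx^2/2}\,e^{-xS(y)}\,p_s(0,y),
\qquad x\in\R,\ y\in\R^{n-1}.
\end{equation}
For a nonempty open sublattice $\Omega$ of $\W_{n-1}$, define
\[
m_s(x,\Omega)=\frac{\int_\Omega\psi_s(y)\,e^{-xS(y)}p_s(0,y)\,dy}
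{\int_\Omega e^{-xS(y)}p_s(0,y)\,dy}.
\]

\begin{lemma}\label{lem:mean}
Let $s>0$, and let $\Omega,\tilde\Omega$ be nonempty open sublattices of
$\W_{n-1}$.
\begin{enumerate}
\item[(a)] We have $\partial_xm_s(x,\Omega)>0$ for all $x$.
\item[(b)] Suppose that $y\wedge\tilde y\in\Omega$ and
$y\vee\tilde y\in\tilde\Omega$ whenever $y\in\Omega$ and
$\tilde y\in\tilde\Omega$. Then
$m_s(x,\Omega)\ge m_s(x,\tilde\Omega)$ for all $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $e^{-xS(y)}p_s(0,y)$ is the product of
$\Delta(y)^2\,\HC(a(s),(y,0))$ and functions of single coordinates.
By Lemma~\ref{lem:tp}(b), it is log-supermodular on $\W_{n-1}$. It is
also positive almost everywhere. Let $q$ and $\tilde q$ be its normalized
restrictions to $\Omega$ and $\tilde\Omega$. Then
\[
\partial_xm_s(x,\Omega)=\Cov_q(-\psi_s,S),
\]
which is positive by Proposition~\ref{prop:velocity} and
Lemma~\ref{lem:fkg}(c). Under the hypothesis of (b),
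Lemma~\ref{lem:fkg}(a) applies to $q$, $\tilde q$, and
$\varphi=-\psi_s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dispersive}]
Put $\Omega_0=\W_{n-1}$ and, for $1\le i\le n$,
\[
\Omega_i=\{y\in\W_{n-1}:y_j<0\text{ for }j<i,\ y_j>0\text{ for }j\ge i\}.
\]
These sets are open sublattices. Write $F_i(s,x)=F_{A_s,i}(x)$ and
$\rho_i=\partial_xF_i$. For $1\le i\le n$,
\[
\rho_i(s,x)=\int_{\Omega_i}p_s(x,x\one+y)\,dy>0.
\]
Integrate \eqref{eq:transport} over $\{\lambda\in\W_n:\lambda_i<x\}$.
Since $p_s$ vanishes on the boundary of $\W_n$, only the face
$\lambda_i=x$ contributes. Using \eqref{eq:tilt}, we find
\begin{equation}\label{eq:flux}
\partial_sF_i(s,x)
=-\int_{\Omega_i}\psi_s(y)\,p_s(x,x\one+y)\,dy
=-\rho_i(s,x)\,m_s(x,\Omega_i).
\end{equation}
The sets $\Omega_1,\ldots,\Omega_n$ partition $\Omega_0$ up to a null
set. Averaging over $i$ shows that the two outer expressions in
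\eqref{eq:flux} also agree for $i=0$.

Fix $0\le i\le n$ and $0<\theta<1$, and define $x(s)$ by
$F_i(s,x(s))=\theta$. This function is smooth, and \eqref{eq:flux} gives
$x'(s)=m_s(x(s),\Omega_i)$. Differentiating \eqref{eq:flux} in $x$, we
obtain
\[
\frac d{ds}\log\rho_i(s,x(s))=-(\partial_xm_s)(x(s),\Omega_i).
\]
By Lemma~\ref{lem:mean}(a), the right-hand side is negative for $s>0$.
Integration over $0\le s\le1$ proves \eqref{eq:dispersive}.

Inequality \eqref{eq:dispersive} says that
$(F_{B,i}^{-1})'>(F_{A,i}^{-1})'$, which gives the statement about
quantiles. The statement about variances follows, because a distribution
function $F$ has variance
$\frac12\int_0^1\!\int_0^1(F^{-1}(\theta)-F^{-1}(\theta'))^2
\,d\theta\,d\theta'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $A$ is not scalar, then $0\lhd A$. Given $x$, choose $x'$ with
$F_{0,0}(x')=F_{A,0}(x)$. Theorem~\ref{thm:dispersive} with $i=0$ and
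\eqref{eq:KV} give
\[
R_A(x)<R_0(x')\le M_n.
\]
If $A=tI$, then $R_A(x)=R_0(x-t)$, and the result is \eqref{eq:KV}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:block}]
We use Cauchy averaging, as in Lloyd's model \cite{Lloyd}.
Let $z=x+i\eta$ with $\eta>0$. By the Schur complement formula, the
$j$th diagonal block of $(H-zI)^{-1}$ equals
$(X_j+C-i\Gamma-i\eta I)^{-1}$. Here $C$ is Hermitian, $\Gamma$ is
positive semidefinite, and the pair $(C,\Gamma)$ is independent of $X_j$.
The function
\[
G(w)=\tr(X_j+C-w\Gamma-i\eta I)^{-1}
\]
is bounded and analytic on the closed upper half-plane. Hence $G(i)$ is
the average of $G(w)$ under the standard Cauchy law on $\R$.
For real $w$, Theorem~\ref{thm:main} gives
\[
\E_{X_j}\im G(w)=\int_\R\frac{\eta}{\xi^2+\eta^2}\,
R_{C-w\Gamma}(\xi)\,d\xi\le\pi M_{n_j}.
\]
Summing over the blocks, we get
$\pi^{-1}\E\im\tr(H-zI)^{-1}\le\sum_jM_{n_j}$. The left-hand side is the
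Poisson integral of the mean counting measure of the spectrum, so the
bound follows as $\eta\downarrow0$. For $H_0=\bigoplus_jx_{n_j}I$, this
measure has a continuous density whose value at the origin is
$\sum_jM_{n_j}$.
\end{proof}

\section{The least singular value}

We keep the notation of Section~3 and fix $\varepsilon>0$. For $t\in\R$,
put $J=[t-\varepsilon,t+\varepsilon]$ and
\[
g(s,t)=\Prob\{\smin(A_s+X-tI)>\varepsilon\}
=\frac1{n!}\int_{(\R\setminus J)^n}p_s(\lambda)\,d\lambda.
\]
Let $Z=\W_{n-1}\cap(\R\setminus J)^{n-1}$, and define
\[
\begin{aligned}
K^\pm&=\int_Zp_s(t\pm\varepsilon,z)\,dz,\\
m^\pm&=\frac1{K^\pm}\int_Z
\psi_s\bigl(z-(t\pm\varepsilon)\one\bigr)\,p_s(t\pm\varepsilon,z)\,dz.
\end{aligned}
\]
Thus $m^\pm$ is the mean velocity of an eigenvalue at $t\pm\varepsilon$,
given that $J$ contains no other eigenvalue. Differentiating the limits
of integration gives the first identity below. The second follows from
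\eqref{eq:transport} and the divergence theorem:
\begin{equation}\label{eq:gap}
\partial_tg=K^--K^+,\qquad\partial_sg=K^+m^+-K^-m^-.
\end{equation}

\begin{proposition}\label{prop:ends}
For all $s>0$ and $t\in\R$, we have $m^+>m^-$.
\end{proposition}

\begin{proof}
Let $\ell(z)$ be the number of coordinates of $z$ to the left of $J$.
For $0\le k\le n-1$, let $\pi_k^\pm$ be the probability that $\ell(z)=k$
under the density $p_s(t\pm\varepsilon,z)/K^\pm$ on $Z$.

We first show that $\pi^+$ stochastically dominates $\pi^-$.
Use the order $\prec_{t-\varepsilon}$, and list the coordinates of $z$
increasingly in that order. This affects neither $p_s$, which is
symmetric, nor $\ell$. The point $t-\varepsilon$ precedes
$t+\varepsilon$, which precedes every point outside $J$. Hence
$(t-\varepsilon,z)$ and $(t+\varepsilon,\tilde z)$ are increasing
$n$-tuples. By \eqref{eq:density} and Lemma~\ref{lem:tp}(b),
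\[
p_s(t-\varepsilon,z)\,p_s(t+\varepsilon,\tilde z)
\le p_s(t-\varepsilon,z\wedge\tilde z)\,
p_s(t+\varepsilon,z\vee\tilde z).
\]
The points to the left of $J$ come last, so $\ell$ is nondecreasing.
Lemma~\ref{lem:fkg}(a) gives the asserted domination.

We return to the usual order. Substituting
$y=z-(t\pm\varepsilon)\one$ and using \eqref{eq:tilt}, we obtain
\[
m^\pm=\sum_{k=0}^{n-1}\pi_k^\pm\,m_s(t\pm\varepsilon,\Omega_k^\pm),
\]
where
\[
\begin{aligned}
\Omega_k^+&=\{y\in\W_{n-1}:
y_j<-2\varepsilon\text{ for }j\le k,\ y_j>0\text{ for }j>k\},\\
\Omega_k^-&=\{y\in\W_{n-1}:
y_j<0\text{ for }j\le k,\ y_j>2\varepsilon\text{ for }j>k\}.
\end{aligned}
\]
These are nonempty open sublattices. The pairs $(\Omega_k^+,\Omega_k^-)$
and $(\Omega_{k+1}^-,\Omega_k^-)$ satisfy the hypothesis of
Lemma~\ref{lem:mean}(b), as one checks coordinate by coordinate.
Consequently, $b_k=m_s(t-\varepsilon,\Omega_k^-)$ is nondecreasing in
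$k$, and the two parts of Lemma~\ref{lem:mean} give
\[
m_s(t+\varepsilon,\Omega_k^+)>m_s(t-\varepsilon,\Omega_k^+)\ge b_k.
\]
It follows that
\[
m^+>\sum_k\pi_k^+b_k\ge\sum_k\pi_k^-b_k=m^-.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:interval}]
The function $g$ is continuously differentiable and less than one.
It tends to one as $|t|\to\infty$, uniformly in $0\le s\le1$. Therefore
it attains its minimum on $[0,1]\times\R$, and also on each line
$\{s\}\times\R$.

Let $(s,t)$ be a minimizer on $[0,1]\times\R$. Then $\partial_tg=0$, so
$K^+=K^-$ by \eqref{eq:gap}. If $s>0$, Proposition~\ref{prop:ends}
gives
\[
\partial_sg=K^+(m^+-m^-)>0,
\]
and lowering $s$ slightly decreases $g$. Thus every minimizer has $s=0$.
In particular, $\min_tg(0,t)<\min_tg(1,t)$, which is the first assertion.
The second follows because $0\lhd B$ for every nonscalar $B$.
\end{proof}

\end{document}
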